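\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Exact unitary designs at the parameter count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that exact designs exist as soon as the number of free parameters exceeds the number of equations by a logarithmic factor.
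Let $X$ be an irreducible symmetric space of compact type, and let $W$ be an invariant $M$-dimensional space of functions of mean zero on $X$.
For every $N \geq 220\, M \log M/\dim X$ we prove that there are $N$ distinct points of $X$ on which each function in $W$ sums to zero.
The designs obtained are nondegenerate solutions of their equations, and every such solution has at least $M/\dim X$ points.

In particular, for fixed $t$ and every $d$ there is an equal-weight unitary $t$-design in $U(d)$ of size $O(d^{4t-2}\log d)$.
This is below the general bound $O(d^{4t})$ for weighted designs.
We also obtain $2$-designs of size $O(d^2\log d)$ on complex Grassmannians of rank proportional to $d$, which is optimal up to the logarithm.
The proof combines a second variation argument with Lieb's concavity theorem.
\end{abstract}

\section{Introduction}

A design replaces an integral over a space by an average over finitely many of its points.
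Once designs are known to exist, the main question is how few points are needed.
For the unitary group, the logarithm of this number measures the randomness needed to imitate a Haar random unitary with no error.

Let $\Hom(U(d),r,s)$ be the space of functions on $U(d)$ given by polynomials homogeneous of degree $r$ in the matrix entries and of degree $s$ in their conjugates.

\begin{definition}
A non-empty finite set $Y\subset U(d)$ is a unitary $t$-design if
\[
\frac{1}{|Y|}\sum_{U\in Y} f(U)=\int_{U(d)} f(U)\dd U
\]
for all $f\in\Hom(U(d),t,t)$.
It is a strong unitary $t$-design if this holds for all $f\in\Hom(U(d),r,s)$ with $0\leq r,s\leq t$.
\end{definition}

Bannai, Nakata, Okuda and Zhao \cite{BNOZ} constructed such designs for all $d$ and $t$ by an induction over Gelfand pairs.
Their designs are very large, and they raised the question of the asymptotics of the minimum size.
Their construction was turned into quantum circuits in \cite{Nakata}, and exact designs with circuits of polynomial size were recently found by Du, Cheng and Ma \cite{DCM}.

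Let us recall what is known about the size.
Put
\[
M(d,t):=\dim \Hom(U(d),t,t)-1 .
\]
This is the number of real equations that a unitary $t$-design must satisfy, and it has order $d^{4t}$ for fixed $t$.
Roy and Scott \cite{RS} proved a lower bound of order $d^{2t}$.
They also observed that $M(d,t)+1$ points suffice if positive weights are allowed.
For equal weights, a theorem of Kane \cite{Kane} on homogeneous spaces gives $O(M(d,t)^2)$ points.
When $d$ is fixed and $t\to\infty$, the method of Bondarenko, Radchenko and Viazovska \cite{BRV}, extended in \cite{EMO}, gives $C_d M(d,t)$ points with a constant depending on $d$.
Smaller designs are known in special cases, such as the $2$-designs of size $d^5-d^3$ in prime power dimensions \cite{GAE}.

These general bounds all spend at least one point on each equation.
But a point of $U(d)$, taken up to a phase, has $d^2-1$ real parameters.
Counting parameters therefore suggests that about $M(d,t)/(d^2-1)$ points should suffice.
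Counts of this kind guide numerical searches for designs \cite{HS}, and they have been confirmed by computer in individual cases \cite{CKM}.
On spheres of growing dimension and for fixed strength, Dillon \cite{Dillon} reached the order predicted by the count, using weights or repeated points.

We prove that the count is correct up to a logarithm, uniformly in $d$ and $t$.
Call a design \emph{regular} if the Jacobian of its defining equations is surjective.
Logarithms are natural throughout.

\begin{theorem*}
Let $d\geq2$, $t\geq1$ and $M=M(d,t)$.
For every integer
\[
N\geq \frac{220\,M\log M}{d^2-1}
\]
there is a regular unitary $t$-design in $U(d)$ with exactly $N$ elements.
Every regular unitary $t$-design has at least $M/(d^2-1)$ elements.
\end{theorem*}

The same statement holds for every invariant function space on every irreducible symmetric space of compact type, with $d^2-1$ replaced by the dimension of the space (Theorem~\ref{thm:simple}).
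The theorem does not determine the minimum size of designs that are not regular; see Section~\ref{sec:discussion}.

The following picture motivates the proof.
Let $N$ points perform Brownian motions, correlated so that the noise cancels in the sum over the points of each test function.
These sums then solve the heat equation and decay to zero.
Such correlations exist as long as the Jacobian is well conditioned, and they can be chosen so weak that the matrix Chernoff bound still controls the Jacobian.
The proof itself uses no stochastic calculus.
It examines the Hessian of a penalized function at a minimum.

Some ingredients have known antecedents.
Lemma~\ref{lem:Q} is a version for blocks of the fact that an incoherent subspace lies in the kernel of a correlation matrix \cite{SCPW}.
Random walks with prescribed covariance are a standard tool of discrepancy theory \cite{BDG}.
The use of Lieb's theorem to control sums of random matrices is due to Tropp \cite{Tropp}.
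Designs were studied as stationary points of an error function in \cite{SW}, and Hessian descent was applied to random polynomial equations in \cite{MS}.

The paper is arranged as follows.
Section~\ref{sec:hom} fixes the notation for homogeneous spaces, and Section~\ref{sec:designs} treats regular designs.
Sections~\ref{sec:Q} and \ref{sec:potential} provide the correlations and the potential function.
The general existence theorem is proved in Section~\ref{sec:main}.
It is applied to unitary groups in Section~\ref{sec:unitary}, and to Grassmannians, orthogonal groups and spheres in Section~\ref{sec:other}.
Section~\ref{sec:discussion} lists what remains open.

\section{Homogeneous spaces and Casimir operators}\label{sec:hom}

Let $G$ be a compact connected Lie group, with an $\Ad$-invariant inner product on its Lie algebra $\fg$.
Let $H$ be a closed subgroup with Lie algebra $\fh$.
Put
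\[
X:=G/H,\qquad o:=eH,\qquad \fp:=\fh^\perp,\qquad n:=\dim X=\dim\fp .
\]
We assume throughout that $X$ is \emph{isotropy irreducible}, that is, $\fp$ is a non-zero irreducible real representation of $H$.
Integrals over $G$ and $X$ refer to the invariant probability measures.
Fix an orthonormal basis $(e_a)$ of $\fg$ whose first $n$ members span $\fp$.

Let $W$ be a $G$-invariant space of continuous real functions of mean zero on $X$, of finite dimension $M\geq1$.
With the $L^2$ inner product, $W$ carries an orthogonal representation $\rho$ of $G$.
We write $D_\xi:=\mathrm{d}\rho(\xi)$ and $D_a:=D_{e_a}$.
These operators are skew-symmetric.
The symbol $\|\cdot\|$ denotes the operator norm, and $\preceq$ denotes the usual order on symmetric operators.

The Casimir operator
\[
\Omega:=-\sum_a D_a^2
\]
commutes with $\rho(G)$.
It is positive definite, because $G$ is connected and $W$ contains no non-zero constant.
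Let $c_-$ and $c_+$ be its smallest and largest eigenvalues, and put
\[
\kappa:=c_+/c_-,\qquad L:=M/n .
\]
Since $\Omega$ does not depend on the orthonormal basis, we have $\|D_\xi\|\leq \sqrt{c_+}\,|\xi|$.

For $x\in X$ define $\varphi(x)\in W$ by $\langle f,\varphi(x)\rangle=f(x)$ for all $f\in W$.
Then
\[
\varphi(gx)=\rho(g)\varphi(x),\qquad \int_X\varphi(x)\varphi(x)^*\dd x=I,\qquad |\varphi(x)|^2=M .
\]
The vector $v:=\varphi(o)$ is fixed by $H$.
Define
\[
B:\fp\to W,\quad B\xi:=\Omega^{-1/2}D_\xi v,\qquad A:=BB^* .
\]
The next lemma is where the dimension of $X$ enters.

\begin{lemma}\label{lem:A}
The operator $A$ commutes with $\rho(H)$, and
\[
\int_G\rho(g)A\rho(g)^{-1}\dd g=I,\qquad 0\preceq A\preceq L I .
\]
In particular $1\leq L\leq M$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
We have $B\Ad(h)=\rho(h)B$ for $h\in H$.
Hence $A$ commutes with $\rho(H)$, and $B^*B$ commutes with $\Ad(H)$.
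Since $D_\xi v=0$ for $\xi\in\fh$ and $\Ad(g)$ is orthogonal,
\[
\rho(g)A\rho(g)^{-1}=\Omega^{-1/2}\Big(\sum_a D_a\,\varphi(go)\varphi(go)^*D_a^*\Big)\Omega^{-1/2},
\]
where the sum is over the whole basis of $\fg$.
Its integral is $\Omega^{-1/2}\Omega\,\Omega^{-1/2}=I$.
Thus $\Tr B^*B=\Tr A=M$.
The symmetric operator $B^*B$ on $\fp$ is scalar by irreducibility, so it equals $M/n$.
Therefore $\|A\|=L$.
\end{proof}

We also need the heat flow on operators.
For an operator $Z$ on $W$ put
\[
\cL Z:=\sum_a[D_a,[D_a,Z]]=-\Omega Z-Z\Omega+2\sum_a D_aZD_a^* .
\]

\begin{lemma}\label{lem:heat}
The map $\cL$ commutes with conjugation by $\rho(G)$, and $\|\cL Z\|\leq4c_+\|Z\|$.
For $\tau\geq0$, the map $e^{\tau\cL}$ fixes $I$ and preserves the order $\preceq$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
The first claim follows from the invariance of the inner product on $\fg$.
The norm bound follows from $\sum_aD_aD_a^*=\Omega$, which gives $\|\sum_aD_aZD_a^*\|\leq c_+\|Z\|$ by the Cauchy--Schwarz inequality.
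Finally, $e^{s(\ad D_a)^2}Z$ is the average of $e^{rD_a}Ze^{-rD_a}$ over a centred Gaussian $r$ of variance $2s$.
The last claim now follows from the Lie product formula.
\end{proof}

\section{Designs on homogeneous spaces}\label{sec:designs}

\begin{definition}
A tuple $(x_1,\dots,x_N)\in X^N$ is a $W$-design if $\sum_i f(x_i)=0$ for all $f\in W$.
It is regular if the map
\[
X^N\to W,\qquad (y_1,\dots,y_N)\mapsto\sum_i\varphi(y_i)
\]
has surjective differential at $(x_1,\dots,x_N)$.
\end{definition}

Equivalently, a design is regular if no non-zero $f\in W$ has a critical point at every $x_i$.
Comparing dimensions gives the following.

\begin{proposition}\label{prop:lower}
A regular $W$-design has at least $M/n$ points.
\end{proposition}

It is convenient to work on $G^N$.
For $\bg=(g_1,\dots,g_N)$ put
\[
E(\bg):=\sum_i\rho(g_i)v .
\]
Then $(g_1o,\dots,g_No)$ is a $W$-design exactly when $E(\bg)=0$.
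For a smooth function $F$ on $G^N$, we denote by $\nabla F(\bg)$ and $\nabla^2F(\bg)$ the gradient and the Hessian at $0$ of
\[
\fp^N\ni(\xi_1,\dots,\xi_N)\mapsto F(g_1\exp\xi_1,\dots,g_N\exp\xi_N).
\]
In these coordinates the differential of $E$ is $\Omega^{1/2}J$, where
\[
J(\xi_1,\dots,\xi_N):=\sum_iB_i\xi_i,\qquad B_i:=\rho(g_i)B .
\]
Put
\[
S(\bg):=JJ^*=\sum_i\rho(g_i)A\rho(g_i)^{-1}.
\]
We call $\bg$ \emph{well conditioned} if $S(\bg)\succeq 6L\,I$.
In that case $\Pi:=J^*S^{-1}J$ is the orthogonal projection of $\fp^N$ onto $(\ker J)^\perp$.
We regard operators on $\fp^N$ as $N\times N$ arrays of blocks.
By Lemma~\ref{lem:A}, the diagonal blocks of $\Pi$ satisfy
\begin{equation}\label{eq:leverage}
\|\Pi_{ii}\|=\|B_i^*S^{-1}B_i\|\leq \tfrac16 .
\end{equation}

\begin{proposition}\label{prop:distinct}
If $\bg\in G^N$ is well conditioned and $E(\bg)=0$, then there is a regular $W$-design consisting of $N$ distinct points.
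\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:distinct}]
The design $x=(g_1o,\dots,g_No)$ is regular.
So the designs near $x$ are regular, and they form a manifold $\mathcal Z$ with tangent space $\ker J$ at $x$.
Fix $i\neq j$.
The compression of $\Pi$ to the blocks $i,j$ is positive semidefinite, so it has norm at most $1/3$ by \eqref{eq:leverage}.
Hence the compression of $I-\Pi$ to these blocks is invertible, and the coordinate projection $\ker J\to\fp\oplus\fp$ is onto.
Thus $y\mapsto(y_i,y_j)$ is a submersion $\mathcal Z\to X^2$ near $x$.
The set where $y_i=y_j$ is therefore nowhere dense near $x$.
Choose $y\in\mathcal Z$ close to $x$ and outside these finitely many sets.
\end{proof}

\section{Correlated variations}\label{sec:Q}

For symmetric operators on $\fp^N$ we write $\langle Q,R\rangle:=\Tr(QR)$.
The operator $Q$ below plays the role of a covariance.
Each point moves isotropically at unit speed, while $E$ does not change to first order.

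\begin{lemma}\label{lem:Q}
If $\bg$ is well conditioned, there is a symmetric operator $Q$ on $\fp^N$ such that
\[
0\preceq Q\preceq 2I,\qquad Q_{ii}=I\ \text{ for all } i,\qquad JQ=0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
Put $P:=I-\Pi$.
For a symmetric block diagonal operator $R$ with blocks $R_i$, let $\mathcal T(R)$ be the block diagonal part of $PRP$.
Its blocks are
\[
\mathcal T(R)_i=R_i-\Pi_{ii}R_i-R_i\Pi_{ii}+(\Pi R\Pi)_{ii}.
\]
Since $-\|R\|\Pi\preceq\Pi R\Pi\preceq\|R\|\Pi$, the last term has norm at most $\|R\|\|\Pi_{ii}\|$.
By \eqref{eq:leverage} we get $\|\mathcal T(R)-R\|\leq\frac12\|R\|$.
The Neumann series therefore gives an $R$ with $\mathcal T(R)=I$ and $\|R-I\|\leq1$.
Then $0\preceq R\preceq2I$, and $Q:=PRP$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:E}
Let $\bg$ be well conditioned with $E=E(\bg)\neq0$, and let $Q$ be as in Lemma~\ref{lem:Q}.
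Then at $\bg$ we have
\[
\big|\nabla|E|\big|\geq\sqrt{c_-},\qquad \big\langle Q,\nabla^2|E|\big\rangle\leq-c_-|E| .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:E}]
Put $u:=E/|E|$, regarded as a fixed vector.
We have $\nabla|E|=J^*\Omega^{1/2}u$, whose squared norm is at least $6Lc_-\geq c_-$.
Moreover
\[
\nabla^2|E|=\nabla^2\langle u,E\rangle+\frac1{|E|}J^*\Omega^{1/2}(I-uu^*)\Omega^{1/2}J .
\]
The second term pairs to zero with $Q$, because $JQ=0$.
The first term is block diagonal and $Q_{ii}=I$, so its pairing with $Q$ is its trace.
Since $D_av=0$ for $a>n$, this trace equals
\[
\sum_i\sum_{a\leq n}\langle u,\rho(g_i)D_a^2v\rangle=-\langle u,\Omega E\rangle\leq-c_-|E| .\qedhere
\]
\end{proof}

\section{A potential function}\label{sec:potential}

We now construct a function on $G^N$ whose small values force good conditioning, and which grows only slowly along the variations of Section~\ref{sec:Q}.

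\subsection{The trace exponential}

For a symmetric operator $\Theta$ on $W$ put $T(\Theta):=\Tr e^\Theta$.
We write $T',T''$ for the first two derivatives of $T$, and $\ell',\ell''$ for those of the operator logarithm.
The function $T$ is convex, and $T'(\Theta)[Z]=\Tr(e^\Theta Z)$.

\begin{fact}[{Lieb \cite[Theorem 6]{Lieb}}]\label{fact:Lieb}
For every symmetric $C$, the function $Y\mapsto\Tr\exp(C+\log Y)$ is concave on positive definite operators.
\end{fact}

Take $C=\Theta-\log Y$ and differentiate twice at $Y$ in a direction $Z$.
This gives
\begin{equation}\label{eq:Lieb}
T''(\Theta)\big[\ell'(Y)Z,\ell'(Y)Z\big]+T'(\Theta)\big[\ell''(Y)[Z,Z]\big]\leq0
\end{equation}
for \emph{all} symmetric $\Theta,Z$ and all positive definite $Y$.

For $\tau\geq0$ and $g\in G$ define
\[
A_\tau:=e^{\tau\cL}A,\qquad Y_\tau(g):=I-\frac1{2L}\rho(g)A_\tau\rho(g)^{-1}.
\]
By Lemmas~\ref{lem:A} and \ref{lem:heat}, we have $0\preceq A_\tau\preceq LI$ and
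\begin{equation}\label{eq:Y}
\tfrac12I\preceq Y_\tau(g)\preceq I,\qquad \int_GY_\tau(g)\dd g=\Big(1-\frac1{2L}\Big)I .
\end{equation}
Let $\partial_a$ denote differentiation along $s\mapsto g\exp(se_a)$.
As $A_\tau$ commutes with $\rho(H)$, the terms with $a>n$ in $\cL A_\tau$ vanish, and so
\begin{equation}\label{eq:heat}
\sum_{a\leq n}\partial_a^2Y_\tau=\partial_\tau Y_\tau .
\end{equation}
Now put
\[
\Theta_\tau(\bg):=\frac12\sum_i\log Y_\tau(g_i),\qquad \Phi_\tau(\bg):=\Tr\exp\Theta_\tau(\bg).
\]
The factor $1/2$ compensates for the correlations allowed by $Q\preceq2I$.

\begin{lemma}\label{lem:super}
Suppose that $0\preceq Q\preceq2I$ and $Q_{ii}=I$ for all $i$.
Then $\langle Q,\nabla^2\Phi_\tau\rangle\leq\partial_\tau\Phi_\tau$ at every point of $G^N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:super}]
Write $\Theta=\Theta_\tau(\bg)$, $Y_i=Y_\tau(g_i)$ and $Z_{ia}=\partial_aY_\tau(g_i)$ for $a\leq n$.
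By the chain rule, $\nabla^2\Phi_\tau=R+R'$, where
\[
R_{ia,jb}=\tfrac14T''(\Theta)\big[\ell'(Y_i)Z_{ia},\ell'(Y_j)Z_{jb}\big],
\]
and $R'$ is block diagonal with diagonal entries
\[
R'_{ia,ia}=\tfrac12T'(\Theta)\big[\ell''(Y_i)[Z_{ia},Z_{ia}]+\ell'(Y_i)\partial_a^2Y_i\big].
\]
Convexity of $T$ gives $R\succeq0$, and hence $\langle Q,R\rangle\leq2\Tr R$.
Also $\langle Q,R'\rangle=\Tr R'$.
Therefore
\begin{align*}
\langle Q,\nabla^2\Phi_\tau\rangle
&\leq\frac12\sum_{i,a}\Big(T''(\Theta)\big[\ell'(Y_i)Z_{ia},\ell'(Y_i)Z_{ia}\big]+T'(\Theta)\big[\ell''(Y_i)[Z_{ia},Z_{ia}]\big]\Big)\\
&\qquad+\frac12\sum_iT'(\Theta)\Big[\ell'(Y_i)\sum_{a\leq n}\partial_a^2Y_i\Big].
\end{align*}
The first sum is non-positive by \eqref{eq:Lieb}.
The second line equals $\partial_\tau\Phi_\tau$ by \eqref{eq:heat}.
\end{proof}

\begin{lemma}\label{lem:Phi}
The following hold for all $\tau\geq0$.
\begin{enumerate}
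\item $\int_{G^N}\Phi_\tau\leq Me^{-N/(4L)}$.
\item If $\Phi_0(\bg)\leq e^{-3}$, then $\bg$ is well conditioned.
\item $|\partial_\tau\Phi_\tau|\leq2Nc_+\Phi_\tau$ and $|\nabla\Phi_\tau|\leq\sqrt{Nc_+}\,\Phi_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Phi}]
(1) The second derivative of $Y\mapsto T(C+\frac12\log Y)$ in a direction $Z$ is
\[
\tfrac14T''[\ell'Z,\ell'Z]+\tfrac12T'[\ell''[Z,Z]].
\]
This is non-positive, by \eqref{eq:Lieb} and $T''\geq0$.
Apply Jensen's inequality to $g_1,\dots,g_N$ in turn, using \eqref{eq:Y}.
We obtain
\[
\int_{G^N}\Phi_\tau\leq M\Big(1-\frac1{2L}\Big)^{N/2}\leq Me^{-N/(4L)}.
\]

(2) Since $\log(1-s)\geq-2s$ on $[0,1/2]$, we have $\Theta_0\succeq-S/(2L)$.
If $\sigma$ is the least eigenvalue of $S$, it follows that $\Phi_0\geq e^{-\sigma/(2L)}$.
So $\Phi_0\leq e^{-3}$ implies $\sigma\geq6L$.

(3) For $Y\succeq\frac12I$, the formula
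\[
\ell'(Y)Z=\int_0^\infty(Y+s)^{-1}Z(Y+s)^{-1}\dd s
\]
gives $\|\ell'(Y)Z\|\leq2\|Z\|$.
By Lemma~\ref{lem:heat} we have $\|\partial_\tau Y_\tau\|\leq2c_+$.
The derivative of $Y_\tau$ in a direction $\xi\in\fp$ has norm $\|[D_\xi,A_\tau]\|/(2L)\leq\sqrt{c_+}\,|\xi|$.
Hence $\|\partial_\tau\Theta_\tau\|\leq2Nc_+$.
Likewise the derivative of $\Theta_\tau$ in a unit direction $(\xi_1,\dots,\xi_N)$ has norm at most $\sqrt{c_+}\sum_i|\xi_i|\leq\sqrt{Nc_+}$.
Both claims now follow from $|T'(\Theta)[Z]|\leq\|Z\|\,T(\Theta)$.
\end{proof}

\subsection{Averaging over time}

Put $\gamma:=c_-/2$ and
\[
\Psi:=\gamma\int_0^\infty e^{-\gamma\tau}\Phi_\tau\dd\tau,\qquad
\eta:=Me^{-N/(4L)},\qquad \eta_*:=\frac{e^{-3}}{5N\kappa}.
\]
The operators $A_\tau$ stay in a compact set on which \eqref{eq:Y} holds.
So the derivatives of $\Phi_\tau$ are bounded uniformly in $\tau$, and we may differentiate under the integral.

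\begin{proposition}\label{prop:Psi}
The positive smooth function $\Psi$ has the following properties.
\begin{enumerate}
\item $\min\Psi\leq\eta$.
\item If $\Psi(\bg)\leq\eta_*$, then $\bg$ is well conditioned.
\item $|\nabla\Psi|\leq\sqrt{Nc_+}\,\Psi$.
\item If $0\preceq Q\preceq2I$ and $Q_{ii}=I$ for all $i$, then $\langle Q,\nabla^2\Psi\rangle\leq\frac12c_-\Psi$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:Psi}]
Claims (1) and (3) follow by integrating the corresponding claims of Lemma~\ref{lem:Phi}.
That lemma also gives $\Phi_\tau\geq e^{-2Nc_+\tau}\Phi_0$.
Hence
\[
\Psi\geq\frac{\gamma\,\Phi_0}{\gamma+2Nc_+}=\frac{\Phi_0}{1+4N\kappa}\geq\frac{\Phi_0}{5N\kappa},
\]
and (2) follows from Lemma~\ref{lem:Phi}(2).
For (4), Lemma~\ref{lem:super} and integration by parts give
\[
\langle Q,\nabla^2\Psi\rangle\leq\gamma\int_0^\infty e^{-\gamma\tau}\partial_\tau\Phi_\tau\dd\tau=\gamma(\Psi-\Phi_0)\leq\gamma\Psi .\qedhere
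\]
\end{proof}

\section{Existence of designs on homogeneous spaces}\label{sec:main}

We can now state the general theorem.

\begin{theorem}\label{thm:main}
Let $X$, $W$, $M$ and $\kappa$ be as in Section~\ref{sec:hom}.
For every integer
\[
N\geq\frac{M}{\dim X}\big(24\log(M\kappa)+75\big)
\]
there is a regular $W$-design consisting of $N$ distinct points.
\end{theorem}

For $\alpha>0$ consider the continuous function $\Psi+\alpha|E|$ on the compact space $G^N$.
Let $m(\alpha)$ be its minimum.

\begin{lemma}\label{lem:step}
Suppose that no well conditioned $\bg$ satisfies $E(\bg)=0$.
If $m(\alpha)\leq\eta_*$, then
\[
\alpha\leq\sqrt{N\kappa}\;m(\alpha)\qquad\text{and}\qquad m(2\alpha)\leq\tfrac43\,m(\alpha).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $\bg$ attain $m(\alpha)$.
Then $\Psi(\bg)\leq\eta_*$, so $\bg$ is well conditioned.
By assumption $E(\bg)\neq0$, and hence $\Psi+\alpha|E|$ is smooth near $\bg$.
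Below, all functions are evaluated at $\bg$.

The gradient vanishes at a minimum.
By Propositions~\ref{prop:E} and \ref{prop:Psi},
\[
\alpha\sqrt{c_-}\leq\alpha\big|\nabla|E|\big|=|\nabla\Psi|\leq\sqrt{Nc_+}\;m(\alpha).
\]
This is the first inequality.

The Hessian is positive semidefinite at a minimum.
Pair it with the operator $Q$ of Lemma~\ref{lem:Q}.
The same two propositions give
\[
0\leq\langle Q,\nabla^2\Psi\rangle+\alpha\big\langle Q,\nabla^2|E|\big\rangle\leq\tfrac12c_-\Psi-\alpha c_-|E| .
\]
Thus $\Psi\geq2\alpha|E|$, and so $\alpha|E|\leq m(\alpha)/3$.
Consequently
\[
m(2\alpha)\leq\Psi+2\alpha|E|=m(\alpha)+\alpha|E|\leq\tfrac43m(\alpha).\qedhere
\]
\end{proof}

The two inequalities say that $m(\alpha)$ grows at least linearly and also more slowly than linearly.
They cannot both hold over a long range of $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K:=2N^{3/2}(M\kappa)^{1/2}$.
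We first check that
\begin{equation}\label{eq:room}
3K\eta\leq\eta_* .
\end{equation}
With $y:=N/L$, this inequality is equivalent to
\[
e^{y/4}\geq30e^3N^{5/2}(M\kappa)^{3/2}.
\]
We have $N=Ly\leq My$ and $\log y\leq y/30+\log30-1$.
So the logarithm of the right side is at most
\[
\frac y{12}+4\log(M\kappa)+12.5 .
\]
This is at most $y/12+y/6=y/4$, by the hypothesis $y\geq24\log(M\kappa)+75$.
Hence \eqref{eq:room} holds.

By Proposition~\ref{prop:distinct}, it suffices to find a well conditioned zero of $E$.
Suppose there is none, and put
\[
\alpha_j:=\frac{2^j\eta}{N\sqrt M}\qquad(j\geq0).
\]
Since $|E|\leq N\sqrt M$ everywhere, Proposition~\ref{prop:Psi}(1) gives $m(\alpha_0)\leq2\eta$.
Let $k$ be the least integer with $(3/2)^k>K$.
For $0\leq j\leq k$ we have
\[
2\eta(4/3)^j\leq2\eta(3/2)^k\leq3K\eta\leq\eta_* .
\]
By induction, the second inequality of Lemma~\ref{lem:step} now gives $m(\alpha_j)\leq2\eta(4/3)^j$ for all $j\leq k$.
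The first inequality, applied to $\alpha_k$, then yields
\[
\frac{2^k\eta}{N\sqrt M}\leq\sqrt{N\kappa}\cdot2\eta(4/3)^k .
\]
This says that $(3/2)^k\leq K$, a contradiction.
\end{proof}

\section{Unitary designs}\label{sec:unitary}

\subsection{Simple groups}

For simple groups the parameter $\kappa$ can be removed.

\begin{lemma}\label{lem:casimir}
Let $\fg_0$ be a compact simple Lie algebra, with the negative of the Killing form as inner product.
Let $c_V$ be the Casimir eigenvalue of a non-trivial irreducible complex representation $V$.
Then
\[
\tfrac14\leq c_V\leq(\dim V)^4 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:casimir}]
Give $V$ an invariant Hermitian inner product, and define $D_\xi$ and $\cL$ on $V$ as before.
The adjoint representation has Casimir eigenvalue $1$, so $\cL D_\xi=-D_\xi$.
As in Lemma~\ref{lem:heat}, we have $\|\cL Z\|\leq4c_V\|Z\|$.
Taking $Z=D_\xi\neq0$ gives the lower bound.

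Let $\xi$ be a unit vector, and choose a maximal abelian subalgebra containing it.
The squared moduli of the values of the roots at $\xi$ sum to $1$, so each value has modulus at most $1$.
By irreducibility, any two weights of $V$ are joined by a chain of fewer than $\dim V$ steps, each of which adds a root.
Since $\Tr D_\xi=0$, it follows that $\|D_\xi\|\leq\dim V$.
Hence $c_V\leq\dim\fg_0\cdot(\dim V)^2$.
Finally $\dim\fg_0\leq(\dim V)^2$, because the representation is faithful.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $X$ be one of the following.
\begin{enumerate}
\item An isotropy irreducible space $G/H$, where $G$ is compact and connected with simple Lie algebra.
\item A compact connected group $G_0$ with simple Lie algebra, on which $G=G_0\times G_0$ acts from both sides.
\end{enumerate}
Let $W$ be a $G$-invariant space of real functions of mean zero on $X$, of finite dimension $M\geq1$.
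Then for every integer
\[
N\geq\frac{220\,M\log M}{\dim X}
\]
there is a regular $W$-design consisting of $N$ distinct points.
Every regular $W$-design has at least $M/\dim X$ points.
\end{theorem}

These two cases include all irreducible symmetric spaces of compact type.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
In case (1), the eigenvalues of $\Omega$ are numbers $c_V$ with $V$ non-trivial and $\dim V\leq M$.
In case (2), the isotropy representation is the adjoint representation of $G_0$, which is irreducible.
By the Peter--Weyl theorem, the complexification of $W$ is a sum of spaces $V\otimes V^*$ with $V$ non-trivial, and $\Omega$ acts on such a space by $2c_V$.
In both cases Lemma~\ref{lem:casimir} gives $\kappa\leq4M^4$.

A non-trivial real representation of a compact semisimple Lie algebra has dimension at least $3$, so $M\geq3$.
Hence
\[
24\log(M\kappa)+75\leq120\log M+108.3\leq220\log M .
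\]
Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}.
\end{proof}

\begin{remark}
Case (2) covers the $\Lambda$-designs of \cite{BNOZ} on every such group $G_0$, where $\Lambda$ is any finite set of non-trivial irreducible representations.
One takes for $W$ the span of the real and imaginary parts of their matrix coefficients.
Then $M\leq2\sum_{V\in\Lambda}(\dim V)^2$.
\end{remark}

\subsection{The unitary group}

The functions in $\Hom(U(d),t,t)$ are invariant under multiplication by a phase.
So they are functions on the simple group $PU(d)$, which has dimension $d^2-1$.
The space is invariant under translations on both sides and under complex conjugation, and it contains the constants because $\Tr U^\dagger U=d$.
Its real functions of mean zero form a space $W$ of dimension $M(d,t)$.

Apply Theorem~\ref{thm:simple} to $W$, and lift each point of the design to $U(d)$.
This proves the theorem stated in the introduction.

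The dimension satisfies
\begin{equation}\label{eq:dim}
\left(\binom{d+t-1}{t}^2-\binom{d+t-2}{t-1}^2\right)^2\leq M(d,t)<\binom{d^2+t-1}{t}^2 .
\end{equation}
The upper bound counts monomials.
The lower bound counts the matrix coefficients of the representation with highest weight $(t,0,\dots,0,-t)$.

\begin{corollary}\label{cor:fixed}
Fix $t\geq1$.
For every $d\geq2$ there are unitary $t$-designs and strong unitary $t$-designs in $U(d)$ of size $O_t(d^{4t-2}\log d)$.
The minimum size of a regular unitary $t$-design is $d^{4t-2+o(1)}$ as $d\to\infty$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
By \eqref{eq:dim} we have $M(d,t)=\Theta_t(d^{4t})$, so only the claim about strong designs needs an argument.
Multiply the elements of a unitary $t$-design by all $(t+1)$-st roots of unity.
If $0\leq r,s\leq t$ and $r\neq s$, then both the new average and the Haar integral vanish on $\Hom(U(d),r,s)$.
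If $r=s\leq t$, then $\Hom(U(d),r,r)\subset\Hom(U(d),t,t)$, and the average is unchanged.
\end{proof}

\subsection{Comparison with earlier bounds}

For fixed $t$ and $d\to\infty$, the orders of magnitude are as follows.
\begin{center}
\begin{tabular}{ll}
Lower bound for all designs \cite{RS} & $d^{2t}$\\
Lower bound for regular designs & $d^{4t-2}$\\
Equal weights, Corollary~\ref{cor:fixed} & $d^{4t-2}\log d$\\
Positive weights \cite{RS} & $d^{4t}$\\
Equal weights \cite{Kane} & $d^{8t}$
\end{tabular}
\end{center}
The gain is not limited to fixed $t$.
By \eqref{eq:dim},
\[
\log M(d,t)\leq2t\log\frac{e(d^2+t)}{t}.
\]
Hence our equal-weight designs have fewer than $M(d,t)$ points whenever $t\leq10^{-4}d^2$.

For $t=2$ and prime power $d$, the designs in \cite{GAE} are smaller than ours.
Our bound $O(d^6\log d)$ for that strength needs no assumption on $d$.

\section{Designs on Grassmannians, orthogonal groups and spheres}\label{sec:other}

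Let $\mathcal G_{m,d}$ be the Grassmannian of $m$-dimensional subspaces of $\mathbb C^d$, where $1\leq m\leq d/2$.
We represent a subspace by its orthogonal projection $P$.
A $t$-design on $\mathcal G_{m,d}$ is a finite set that averages correctly all polynomials of degree at most $t$ in the entries of $P$; see \cite{Roy}.

\begin{corollary}\label{cor:grass}
For fixed $t$ there are $t$-designs on $\mathcal G_{m,d}$ of size $O_t(m^{-1}d^{2t-1}\log d)$.
The minimum size $N$ of a $2$-design satisfies
\[
d^2\leq N\leq\left\lceil 880\,\frac{d^3\log d}{m}\right\rceil .
\]
In particular $N=d^{2+o(1)}$ when $m/d$ is bounded away from zero.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:grass}]
The space $\mathcal G_{m,d}=SU(d)/S(U(m)\times U(d-m))$ is isotropy irreducible, of dimension $2m(d-m)\geq md$.
Since $\Tr P$ is constant, the polynomials in question may be taken homogeneous of degree $t$.
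So $M\leq d^{2t}$, and Theorem~\ref{thm:simple} gives the upper bounds.

For the lower bound, the functions $P\mapsto\Tr(ZP)$ with $Z$ Hermitian form a space of dimension $d^2$.
A $2$-design averages their squares correctly, so no non-zero one vanishes on the whole design.
\end{proof}

Next let $d\geq5$.
Apply case (2) of Theorem~\ref{thm:simple} to $SO(d)$ and the polynomials of degree at most $t$ in the matrix entries.
Adjoin to the resulting design its translate by a reflection.
This gives a design for the same polynomials on $O(d)$, of size $O_t(d^{2t-2}\log d)$.

Finally, let $d\geq3$, and let $M+1$ be the dimension of the space of polynomials of degree at most $t$ on $S^{d-1}$.
Theorem~\ref{thm:simple} gives a spherical $t$-design with exactly $N$ distinct points for every
\[
N\geq\frac{220\,M\log M}{d-1}.
\]
For $d=4$ we use case (2) with $S^3=SU(2)$.
For fixed $t$, the weighted constructions of \cite{Dillon,Kup} are smaller.
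The present bound concerns sets with equal weights, and it holds uniformly in $t$.
It is $o(M)$ whenever $t=o(d)$.

\section{Discussion}\label{sec:discussion}

We have determined the minimum size of regular designs up to a factor $O(\log M)$.
We have not determined the minimum size of all unitary $t$-designs.
For fixed $t\geq2$, the general bounds on its exponent in $d$ are $2t$ and $4t-2$.
By Proposition~\ref{prop:lower}, a design with fewer than $M(d,t)/(d^2-1)$ elements must be a singular solution of the design equations.
For large $d$, the $2$-designs of size $d^5-d^3$ are of this kind.

The logarithm comes from the factor $M=\Tr I$ in Lemma~\ref{lem:Phi}(1), just as in the matrix Chernoff bound.
Because of it, our bound is weaker than those of \cite{BRV,EMO} when $X$ is fixed and the strength tends to infinity.
We do not know whether $CM/\dim X$ points always suffice in Theorem~\ref{thm:simple}, with $C$ an absolute constant.

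Unlike the designs of \cite{BNOZ}, ours are not given by formulas.
They arise as minima of the functions $\Psi+\alpha|E|$.
Lemma~\ref{lem:step} uses only first and second order conditions, which suggests that a descent method could find them efficiently.
We have not analysed such an algorithm.

\end{document}
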